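\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defs}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
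\DeclareMathOperator{\tr}{tr}
\newcommand{\cc}{\mathcal}
\newcommand{\ff}{\mathfrak}
\newcommand{\bb}{\mathbb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Symmetric quasi-coherent sheaves in arbitrary characteristic]{Reconstruction theorems for symmetric quasi-coherent sheaves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha's category of symmetric quasi-coherent sheaves is computed for every commutative symmetric graded algebra. It is always $\bb Q$-linear, and his reconstruction theorem holds for a finitely generated commutative graded ring $R$ exactly when $\Proj R$ is a $\bb Q$-scheme. A derived reconstruction theorem, which he anticipated in positive characteristic, is proven for all commutative graded rings. It is extended to all algebras finitely generated in degree one over a Noetherian ring. An example shows that this extension fails for an algebra with one generator of degree two.
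\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Serre~\cite{Se}, quasi-coherent sheaves on a projective scheme are graded modules taken modulo torsion. The quotient $\QGr A$ makes sense for noncommutative $A$ too~\cite{AZ}, at the cost of the tensor product. Garkusha~\cite{G} restored the tensor product for commutative symmetric graded algebras $E$, also known as twisted commutative algebras, by imitating symmetric spectra~\cite{HSS}. His category $\QGr^\Sigma E$ is the Gabriel localization of the category $\Gr^\Sigma E$ of symmetric modules which inverts the evaluation maps
\[
 a_n:E[n]\wedge_EF_nE\longrightarrow E,\qquad n\geq0,
\]
compatibly with the tensor product.

The main result of~\cite{G} is the Reconstruction Theorem~\cite[Theorem~6.1]{G}. It states that a canonical functor $F:\QGr R\to\QGr^\Sigma R$ is an equivalence if $R$ is a finitely generated commutative graded ring, with trivial symmetric group actions, and $R_0$ is a $\bb Q$-algebra. At the end of~\cite[Section~6]{G} an analogue in positive characteristic is predicted, to be formulated by means of triangulated localizations. In this paper we compute $\QGr^\Sigma E$ with none of these hypotheses, and we formulate and prove the predicted derived theorem.

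Let $A^+$ and $A^-$ be the largest quotients of $E\otimes\bb Q$ on which the symmetric groups act trivially and by the sign, respectively. The graded ring $A^+$ is commutative and $A^-$ is supercommutative. Let $J^\pm$ be the kernel of $E\otimes\bb Q\to A^\pm$. Our first result combines Theorem~\ref{structure} and its corollaries.

\begin{thmm}[Structure]
For every commutative symmetric graded algebra $E$ there is a tensor equivalence
\[
 \QGr^\Sigma E\simeq(\Gr A^+/\cc T^+)\times(\Gr A^-/\cc T^-),
\]
where $\cc T^\pm$ is the tensor localizing subcategory generated by $A^\pm/A^\pm_+$ and the $\pm$-coinvariants of the shifts of $J^\pm$. If $E_0$ is Noetherian and $E$ is finitely $\Sigma$-generated, then $\cc T^\pm$ consists of the $\ff b^\pm$-power torsion modules, where $\ff b^\pm$ is the positive degree part of the image of $\Ann J^\pm$ in $A^\pm$.

In particular, $\QGr^\Sigma R\simeq\QGr(R\otimes\bb Q)$ for every commutative graded ring $R$. If $R$ is finitely generated, then $F$ is an equivalence if and only if $\Proj R$ is a $\bb Q$-scheme.
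\end{thmm}

Thus $\QGr^\Sigma E=0$ in positive characteristic. This collapse is caused by the exactness of Gabriel localization. We therefore invert the same maps in the derived category: let $D^\Sigma(E)$ be the Verdier quotient of $D(\Gr^\Sigma E)$ by the localizing tensor ideal generated by the cones of the $a_n$. The next result is Theorem~\ref{reconstr}, which also covers supercommutative rings.

\begin{thmm}[Derived reconstruction]
For every commutative graded ring $R$, derived coinvariants induce an equivalence of tensor triangulated categories
\[
 D^\Sigma(R)\simeq D(\Gr R)/\langle R/R_+\rangle,
\]
where $\langle R/R_+\rangle$ is the localizing tensor ideal generated by $R/R_+$. If $R$ is finitely generated over $R_0$, then $D^\Sigma(R)\simeq D(\QGr R)$. If $R$ is generated by finitely many elements of degree one, then $D^\Sigma(R)\simeq D(\Qcoh\Proj R)$.
\end{thmm}

Under Serre's hypothesis of generation in degree one, the actions of the symmetric groups can be arbitrary, and a single scheme accounts for both localizations. That hypothesis cannot be omitted (Theorems~\ref{degreeone} and~\ref{example}).

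\begin{thmm}
Let $E$ be generated by finitely many elements of degree one over a Noetherian ring $k=E_0$. Let $J$ be its commutator ideal, and let $W\subset\Proj(E/J)$ be the complement of the closed set defined by $\Ann J$. Then
\[
 D^\Sigma(E)\simeq D(\Qcoh W),\qquad \QGr^\Sigma E\simeq\Qcoh(W_{\bb Q}).
\]
On the other hand, there is an $\bb F_3$-algebra $E$, $\Sigma$-generated by one element of degree two, such that no $t$-structure on $D^\Sigma(E)$ has all the objects $F_nE$ in its heart.
\end{thmm}

Two ingredients of the Structure Theorem come from~\cite{G}: the use of exactness of rational coinvariants, and the splitting of $\QGr^\Sigma E$ by parity when $2$ is invertible~\cite[Appendix~B]{G}. The rationality of the category and the identification of its two blocks are the contributions made here. The same appendix announces companion work, which we know only from that announcement, realizing every quasi-projective scheme over a field of characteristic zero by a symmetric algebra. Our third theorem gives a converse for algebras generated in degree one.

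The derived theorem parallels the comparison of spectra with symmetric spectra in~\cite{HSS,H,Ro}, although here $R$ need not be a tensor algebra. Its proof replaces Maschke's theorem by an identity of the form $x\otimes b(y)=y\otimes b(x)$, of the kind that appears in Brandenburg's universal property of projective space~\cite[Section~3]{Br}. The example over $\bb F_3$ is suggested by the known functor from the Temperley--Lieb category in characteristic three to super vector spaces; see~\cite[Section~3]{BEO}.

Section~\ref{prelim} fixes notation. Section~\ref{abelian} computes $\QGr^\Sigma E$, and Section~\ref{derived} proves derived reconstruction. Algebras generated in degree one are treated in Section~\ref{sectionone}, and the example in Section~\ref{sectiontwo}.

Throughout, $k$ is a commutative ring and $E$ is a commutative symmetric graded $k$-algebra with $E_0=k$. Graded modules are $\bb N$-graded unless stated otherwise. The symbol $M[n]$ always denotes the shift of a symmetric module, and never the suspension of a complex.

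\section{Symmetric graded modules and coinvariants}\label{prelim}

In this section we put the definitions of~\cite[Sections~4 and~5]{G} into a form suited to calculation.

We view a symmetric sequence $M$ as a functor $S\mapsto M(S)$ on finite sets and bijections, with $M_n=M(\{1,\ldots,n\})$. We call elements of $S$ \emph{letters}, write $m(S)$ for an element of $M(S)$, and indicate transport along a bijection by renaming letters. An $E$-module has products $m(S)e(T)\in M(S\sqcup T)$ for disjoint $S,T$. Commutativity of $E$ means that $e(S)e'(T)=e'(T)e(S)$. A \emph{$\Sigma$-ideal} is a submodule of $E$; an example is the annihilator $\Ann M$ of a module $M$. Homogeneous elements \emph{$\Sigma$-generate} $E$ if each $E(S)$ is spanned over $k$ by products of renamed copies of them.

Write $\wedge$ for $\wedge_E$ and $F_n$ for the projective generator $F_nE$, so that $\Hom(F_n,M)=M_n$. Put $L=F_1$. Then $F_n=L^{\wedge n}$ and
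\begin{equation}\label{free}
 (M\wedge F_n)(S)=\bigoplus_{\alpha:\{1,\ldots,n\}\hookrightarrow S}M(S\setminus\im\alpha).
\end{equation}
In particular, $F_n$ is flat. We write $m\otimes\alpha$ for elements of the summand $\alpha$. The action of $\Sigma_n$ on $L^{\wedge n}$ permutes these summands freely. The shift is given by $M[n](S)=M(\{*_1,\ldots,*_n\}\sqcup S)$, and the evaluation map
\[
 e_{n,M}:M[n]\wedge F_n\longrightarrow M
\]
renames $*_i$ as $\alpha(i)$ on the summand $\alpha$. Thus $a_n=e_{n,E}$. Up to a permutation of the factors $L$,
\begin{equation}\label{iterate}
 e_{n+1,M}=e_{n,M}\circ(e_{1,M[n]}\wedge F_n).
\end{equation}

A localizing subcategory is \emph{tensor} if it is stable under tensoring with every object. By~\cite[Section~5]{G}, $\Tors^\Sigma E$ is the smallest tensor localizing subcategory of $\Gr^\Sigma E$ containing the kernels and cokernels of all $a_n$. The quotient functor $q:\Gr^\Sigma E\to\QGr^\Sigma E=\Gr^\Sigma E/\Tors^\Sigma E$ is exact and symmetric monoidal, and $q(L)$ is invertible. The forgetful functor $U:\Gr^\Sigma E\to\Gr E$ has a left adjoint $V$ with $V(E(-n))=F_n$. The functor $F$ of the introduction is induced by $qV$.

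Let $\chi\in\{+,-\}$ stand for the trivial or the sign character. For a symmetric sequence $M$ set
\[
 M^\chi_n=M_n/(\sigma m-\chi(\sigma)m\mid m\in M_n,\ \sigma\in\Sigma_n).
\]

\begin{defs}
A graded ring $R$ is \emph{$\chi$-commutative} if it is commutative, for $\chi=+$, or satisfies $xy=(-1)^{\deg x\deg y}yx$, for $\chi=-$. We regard it as a commutative symmetric graded $R_0$-algebra on which the symmetric groups act by $\chi$. For $\chi=-$ the tensor product on $\Gr R$ follows the Koszul sign rule. We put $Y(-n)=Y\otimes_RR(-n)$.
\end{defs}

\begin{lemma}\label{coinv}
The ring $E^\chi$ is $\chi$-commutative. The functor $(-)^\chi:\Gr^\Sigma E\to\Gr E^\chi$ is symmetric monoidal and sends $F_n$ to $E^\chi(-n)$. It has an exact fully faithful right adjoint $\tr$, which lets the symmetric groups act by $\chi$.
\end{lemma}

\begin{proof}
The $\chi$-coinvariants of the $\Sigma_{p+q}$-module induced from $M_p\otimes_kN_q$ are $M_p^\chi\otimes_kN_q^\chi$, and the permutation exchanging the two blocks has sign $(-1)^{pq}$. So $(-)^\chi$ is a symmetric monoidal functor from symmetric sequences to graded $k$-modules. It preserves colimits, and hence relative tensor products. The other assertions follow from the definitions.
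\end{proof}

The following standard fact is also used in~\cite[Appendix~B]{G}.

\begin{lemma}\label{parity}
Let $X$ be an invertible object of a symmetric monoidal category with unit $\mathbf 1$. The symmetry of $X\otimes X$ is multiplication by some $\varepsilon\in\End(\mathbf 1)$ with $\varepsilon^2=1$. Even permutations act trivially on $X^{\otimes n}$, and odd ones act by $\varepsilon$.
\end{lemma}

\begin{proof}
The map $\End(\mathbf 1)\to\End(X\otimes X)$ is bijective, and adjacent transpositions generate $\Sigma_n$.
\end{proof}

\section{The structure of the category $\QGr^\Sigma E$}\label{abelian}

We start by showing that exactness of $q$ forces characteristic zero.

\begin{proposition}\label{rational}
The category $\QGr^\Sigma E$ is $\bb Q$-linear. In particular, it is zero if some positive integer vanishes in $k$.
\end{proposition}

\begin{proof}
Let $p$ be a prime and let $g\in\Sigma_{2p}$ be a product of two disjoint $p$-cycles. It is even and has order $p$. Let it act on $F_{2p}=L^{\wedge 2p}$, and put $\nu=1+g+\cdots+g^{p-1}$. By~\eqref{free}, each $F_{2p}(S)$ is a $\langle g\rangle$-module induced from the trivial subgroup. Hence the sequence
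\[
 F_{2p}\xrightarrow{1-g}F_{2p}\xrightarrow{\ \nu\ }F_{2p}\xrightarrow{1-g}F_{2p}
\]
is exact. By Lemma~\ref{parity}, $q(1-g)=0$ and $q(\nu)=p$. So $p$ is an automorphism of the invertible object $q(F_{2p})$. It is therefore a unit of $\End(qE)$.
\end{proof}

Put
\[
 A^\chi=E^\chi\otimes\bb Q,\qquad \Phi^\chi(M)=M^\chi\otimes\bb Q,\qquad J^\chi=\kr(E\otimes\bb Q\to A^\chi).
\]
The functor $\Phi^\chi:\Gr^\Sigma E\to\Gr A^\chi$ is exact by Maschke's theorem. It is symmetric monoidal and has the fully faithful right adjoint $\tr$. Recall that an exact functor between Grothendieck categories with a fully faithful right adjoint identifies its target with the quotient by its kernel~\cite[III.2]{Ga}.

\begin{defs}
Let $\cc T^\chi$ be the smallest tensor localizing subcategory of $\Gr A^\chi$ containing $A^\chi/A^\chi_+$ and all the modules $\Phi^\chi(J^\chi[n])$, $n\geq0$.
\end{defs}

\begin{lemma}\label{twist}
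Write $A=A^\chi$.
\begin{enumerate}
\item If a tensor localizing subcategory $\cc T\subset\Gr A$ contains $A/A_+$ and $Y(-n)$, then it contains $A/A_{\geq n}$ and $Y$.
\item $\cc T^\chi$ is the smallest tensor localizing subcategory containing the kernels and cokernels of all $\Phi^\chi(a_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $A$ as an $E$-module. The map $\Phi^\chi(e_{n,A})$ identifies $\Phi^\chi(A[n])(-n)$ with $A_{\geq n}$.

(1). The module $A/A_{\geq n}$ has a finite filtration by $A/A_+$-modules, so it lies in $\cc T$. Hence both outer terms of the exact sequence $Y\otimes A_{\geq n}\to Y\to Y\otimes A/A_{\geq n}$ lie in $\cc T$.

(2). Apply the exact functor $\Phi^\chi((-)[n]\wedge F_n)$ to $0\to J^\chi\to E\otimes\bb Q\to A\to0$. We obtain an exact sequence
\[
 0\to\Phi^\chi(J^\chi[n])(-n)\to\Phi^\chi(E[n]\wedge F_n)\xrightarrow{\Phi^\chi(a_n)}A\to A/A_{\geq n}\to0.
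\]
Now use (1).
\end{proof}

\begin{theorem}[Structure]\label{structure}
For every $E$, the functors $\Phi^+$ and $\Phi^-$ induce a symmetric monoidal equivalence
\[
 \QGr^\Sigma E\simeq(\Gr A^+/\cc T^+)\times(\Gr A^-/\cc T^-).
\]
\end{theorem}

\begin{proof}
Let $\varepsilon$ be the scalar attached to $q(L)$ by Lemma~\ref{parity}. By Proposition~\ref{rational} we have idempotents $(1\pm\varepsilon)/2$. They split $\QGr^\Sigma E$ into a product of tensor categories $\cc Q^+\times\cc Q^-$, with $\varepsilon=\pm1$ on $\cc Q^\pm$. Let $q^\chi:\Gr^\Sigma E\to\cc Q^\chi$ be the projection of $q$. The group $\Sigma_n$ acts on $q^\chi(F_n)$ by $\chi$.

Let $\cc K^\chi$ be the kernel of $q^\chi$, and put $\cc S^\chi=(\Phi^\chi)^{-1}(\cc T^\chi)$. Then $\cc Q^\chi$ and $\Gr A^\chi/\cc T^\chi$ are the quotients of $\Gr^\Sigma E$ by $\cc K^\chi$ and $\cc S^\chi$, with the induced tensor products. So it suffices to prove that $\cc K^\chi=\cc S^\chi$.

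Suppose first that $\Phi^\chi(M)=0$, and let $x\in M_n$. There is an integer $t\geq1$ with $t\sum_\sigma\chi(\sigma)\sigma x=0$. View $x$ as a morphism $F_n\to M$ and apply $q^\chi$. We get $t\,n!\,q^\chi(x)=0$, so $q^\chi(x)=0$ by Proposition~\ref{rational}. The morphisms $x$ are jointly epimorphic, and hence $q^\chi(M)=0$. It follows that $q^\chi$ factors through $\Phi^\chi$ and an exact, colimit preserving tensor functor $\Gr A^\chi\to\cc Q^\chi$. The latter inverts all $\Phi^\chi(a_n)$, so it annihilates $\cc T^\chi$ by Lemma~\ref{twist}(2). Thus $\cc S^\chi\subset\cc K^\chi$.

Conversely, $\Tors^\Sigma E\subset\cc S^\pm$ by Lemma~\ref{twist}(2). Let $M\in\cc K^\pm$, let $\tau$ be the symmetry of $F_2=L\wedge L$, and let $u$ be the endomorphism $M\wedge(1\pm\tau)$ of $M\wedge F_2$. Since $q(M)\in\cc Q^\mp$, we have $q(u)=0$. Hence $\im u\in\Tors^\Sigma E\subset\cc S^\pm$. But $\Phi^\pm(u)=2$ is invertible, so
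\[
 \Phi^\pm(M)(-2)=\Phi^\pm(\im u)\in\cc T^\pm.
\]
Lemma~\ref{twist}(1) gives $M\in\cc S^\pm$.
\end{proof}

Let $\ff a^\chi\subset A^\chi$ be the image of the annihilator of $J^\chi$ in $E\otimes\bb Q$, and put $\ff b^\chi=\ff a^\chi\cap A^\chi_+$. A module is \emph{$\ff b$-power torsion} if each of its elements is annihilated by a power of the ideal $\ff b$.

\begin{corollary}\label{fingen}
If $E$ is finitely $\Sigma$-generated, then $\cc T^\chi$ is the tensor localizing subcategory generated by $A^\chi/\ff b^\chi$. If moreover $k\otimes\bb Q$ is Noetherian, then $\cc T^\chi$ consists of the $\ff b^\chi$-power torsion modules.
\end{corollary}

\begin{proof}
Let $x_1,\ldots,x_r$ be $\Sigma$-generators of $E$. A transposition of letters affects at most two factors in a product of renamed generators. Hence $J^\chi$ is generated as a $\Sigma$-ideal of $E\otimes\bb Q$ by the finitely many elements $\sigma y-\chi(\sigma)y$, where $y$ is some $x_i$ or some $x_ix_j$. Call them $y_1,\ldots,y_s$, and let $n_i=\deg y_i$. Then $y_i\in J^\chi[n_i]_0$, and $\Ann J^\chi$ is the kernel of
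\[
 E\otimes\bb Q\longrightarrow\bigoplus_iJ^\chi[n_i],\qquad1\longmapsto(y_i)_i.
\]
By exactness of $\Phi^\chi$, the module $A^\chi/\ff a^\chi$ embeds in $\bigoplus_i\Phi^\chi(J^\chi[n_i])$. On the other hand, $\ff a^\chi$ annihilates every $\Phi^\chi(J^\chi[n])$. So $\cc T^\chi$ is generated by $A^\chi/\ff a^\chi$ and $A^\chi/A^\chi_+$, or equivalently by $A^\chi/\ff b^\chi$.

If $k\otimes\bb Q$ is Noetherian, so is the finitely generated $\chi$-commutative algebra $A^\chi$. Then $\ff b^\chi$ is finitely generated, so the $\ff b^\chi$-power torsion modules form a tensor localizing subcategory. It is generated by $A^\chi/\ff b^\chi$.
\end{proof}

In the Noetherian case the first factor of $\QGr^\Sigma E$ is therefore the category of quasi-coherent sheaves on an open substack of the weighted projective stack of $A^+$. The second factor is its super counterpart for $A^-$.

For any $\chi$-commutative $R$, let $\QGr R$ be the quotient of $\Gr R$ by the tensor localizing subcategory generated by $R/R_+$. For finitely generated $R$ this is the usual quotient by the $R_+$-power torsion modules~\cite[Section~3]{G}.

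\begin{corollary}\label{sharp}
Let $R$ be any commutative graded ring, with trivial actions. Then $\QGr^\Sigma R\simeq\QGr(R\otimes\bb Q)$. If $R$ is finitely generated over $R_0$, then $F:\QGr R\to\QGr^\Sigma R$ is an equivalence if and only if $\Proj R$ is a $\bb Q$-scheme.
\end{corollary}

\begin{proof}
Here $A^+=R\otimes\bb Q$ and $J^+=0$. Also $A^-_{\geq2}=0$, so $\cc T^-=\Gr A^-$. This gives the equivalence. Comparing right adjoints we find $\Phi^+V\cong-\otimes\bb Q$, so $F$ corresponds to $-\otimes\bb Q$.

Let $f_1,\ldots,f_r$ be homogeneous generators of positive degree. A module $Y$ is torsion if and only if all $Y[f_i^{-1}]$ vanish. If $\Proj R$ is a $\bb Q$-scheme, each $R[f_i^{-1}]$ is a $\bb Q$-algebra. Then $Y\to Y\otimes\bb Q$ always has torsion kernel and cokernel, and restriction of scalars is inverse to $F$. Conversely, if $F$ is an equivalence, then $R/pR$ is torsion for every prime $p$. So $p$ is a unit in each $R[f_i^{-1}]$, and hence in its degree zero part.
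\end{proof}

\section{Derived Reconstruction Theorem}\label{derived}

The unbounded derived category $D(\Gr^\Sigma E)$ is tensor triangulated and is generated, as a localizing subcategory, by the $F_n$. We write $\otimes$ for its derived product and keep $\wedge$ for the underived one. The localizing tensor ideal $\langle\cc X\rangle$ generated by a set $\cc X$ is the localizing subcategory generated by the objects $Y\wedge F_m$ with $Y\in\cc X$ and $m\geq0$.

\begin{defs}
The \emph{derived category of symmetric quasi-coherent sheaves} is the tensor triangulated category
\[
 D^\Sigma(E)=D(\Gr^\Sigma E)/\cc N_E,\qquad\cc N_E=\langle\cone(a_n)\mid n\geq0\rangle.
\]
\end{defs}

A derived product of modules has no homology in negative degrees. So for modules $M_1,\ldots,M_s,N$ we have
\begin{equation}\label{discrete}
 \Hom_{D(\Gr^\Sigma E)}(M_1\otimes\cdots\otimes M_s,N)=\Hom_{\Gr^\Sigma E}(M_1\wedge\cdots\wedge M_s,N).
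\end{equation}
If a $\Sigma$-ideal $I$ annihilates $M$, then $M\to(E/I)\otimes M\to(E/I)\wedge M=M$ is the identity. Hence
\begin{equation}\label{retract}
 I\subset\Ann M\quad\Longrightarrow\quad M\in\langle E/I\rangle.
\end{equation}
The same notation and remarks apply to $D(\Gr R)$ for a $\chi$-commutative ring $R$.

The next lemma is the key to the proof.

\begin{lemma}\label{key}
Let $G$ be a symmetric monoidal triangulated functor on $D(\Gr^\Sigma E)$ which inverts $a_1$. If the symmetric groups act by $\chi$ on a module $M$, then $G$ inverts $e_{n,M}$ for all $n$.
\end{lemma}

\begin{proof}
The symmetric groups also act by $\chi$ on the shifts of $M$, so by~\eqref{iterate} we may assume $n=1$. Put $X=E[1]$, and define $\mu:X\otimes M\to M[1]$ by $x(*,S)\otimes m(T)\mapsto x(*,S)m(T)$. Suppressing the evident reordering of factors, we claim that
\begin{align}
 e_{1,M}\circ(\mu\otimes L)&=a_1\otimes M&&\text{on }X\otimes M\otimes L,\label{first}\\
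 \mu\circ(X\otimes e_{1,M})&=\pm\,a_1\otimes M[1]&&\text{on }X\otimes M[1]\otimes L.\label{second}
\end{align}
By~\eqref{discrete} it suffices to check this on elements. Both sides of~\eqref{first} send $x(*,S)\otimes m(T)\otimes i$ to $x(i,S)m(T)$. The two maps in~\eqref{second} send $x(*,S)\otimes m(*,T)\otimes i$ to $x(*,S)m(i,T)$ and $x(i,S)m(*,T)$. These differ by the transposition of $*$ and $i$, which acts on $M$ by the fixed sign $\chi$. This proves the claim.

Since $G(a_1)$ is an isomorphism, $G(L)$ is invertible. So $G(\mu)$ is a split monomorphism by~\eqref{first} and a split epimorphism by~\eqref{second}. Thus $G(\mu)$ is an isomorphism, and by~\eqref{first} so is $G(e_{1,M})$.
\end{proof}

We also need two formal lemmas.

\begin{lemma}\label{adjoint}
Let $\Lambda:D(\Gr^\Sigma E)\rightleftarrows\cc D:\Psi$ be an adjoint pair of coproduct preserving triangulated functors, and suppose the $\Lambda(F_n)$ generate $\cc D$ as a localizing subcategory. Let $Z_n$ be the cone of the unit $F_n\to\Psi\Lambda(F_n)$. Let $\cc N\subset D(\Gr^\Sigma E)$ and $\cc M\subset\cc D$ be localizing subcategories.
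\begin{enumerate}
\item If all $\Lambda(Z_n)$ lie in $\cc M$, then the counit $\Lambda\Psi\to\id$ is an isomorphism modulo $\cc M$.
\item If all $Z_n$ lie in $\cc N$, $\Lambda(\cc N)\subset\cc M$ and $\Psi(\cc M)\subset\cc N$, then $\Lambda$ and $\Psi$ induce mutually inverse equivalences $D(\Gr^\Sigma E)/\cc N\simeq\cc D/\cc M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The objects at which the counit has cone in $\cc M$ form a localizing subcategory. It contains the $\Lambda(F_n)$ by the triangle identity.

(2). The adjunction descends to the quotients. Its counit is invertible by (1). The objects at which the unit has cone in $\cc N$ form a localizing subcategory containing all $F_n$, so the unit is invertible too.
\end{proof}

The following is well known; compare~\cite[Section~3]{Y}.

\begin{lemma}\label{cech}
Let $R$ be $\chi$-commutative, let $\ff b\subset R_+$ be a finitely generated homogeneous ideal, and let $\cc T\subset\Gr R$ be the subcategory of $\ff b$-power torsion modules. Then $\langle R/\ff b\rangle$ consists of the complexes with homology in $\cc T$, and $D(\Gr R)/\langle R/\ff b\rangle\simeq D(\Gr R/\cc T)$.
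\end{lemma}

\begin{proof}
The complexes with homology in $\cc T$ form a localizing tensor ideal containing $R/\ff b$. Conversely, a module in $\cc T$ is the union of its submodules annihilated by $\ff b^j$, $j\geq1$. Each of them is finitely filtered by $R/\ff b$-modules. So $\cc T\subset\langle R/\ff b\rangle$ by~\eqref{retract}.

Let $f_1,\ldots,f_r$ be the squares of homogeneous generators of $\ff b$; they are central. Form the complex $C=\bigotimes_i(R\to R[f_i^{-1}])$ of flat $\bb Z$-graded modules, and put $\Gamma Y=(Y\otimes_RC)_{\geq0}$, the truncation referring to the internal grading. The functor $\Gamma$ is triangulated and preserves coproducts. It sends each $R(-m)$ to a bounded complex with homology in $\cc T$. So all its values lie in $\langle R/\ff b\rangle$. If $Y$ has homology in $\cc T$, then each $Y[f_i^{-1}]$ is acyclic, and $\Gamma Y\to Y$ is a quasi-isomorphism. This proves the first assertion.

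For the second, apply the section functor $\Gr R/\cc T\to\Gr R$ termwise. It takes quasi-isomorphisms to maps whose cones have homology in $\cc T$. It induces the required inverse, because the adjunction unit has kernel and cokernel in $\cc T$.
\end{proof}

\begin{theorem}[Derived reconstruction]\label{reconstr}
Let $R$ be any $\chi$-commutative graded ring. The left derived functor of $(-)^\chi$ induces an equivalence of tensor triangulated categories
\[
 D^\Sigma(R)\simeq D(\Gr R)/\langle R/R_+\rangle,
\]
with inverse induced by $\tr$. It sends $F_n$ to $R(-n)$. If $R$ is finitely generated over $R_0$, then $D^\Sigma(R)\simeq D(\QGr R)$.
\end{theorem}

\begin{proof}
Let $\Lambda:D(\Gr^\Sigma R)\to D(\Gr R)$ be the left derived functor of $(-)^\chi$. By Lemma~\ref{coinv} it is symmetric monoidal, it sends $F_n$ to $R(-n)$, and its right adjoint is $\tr$. We verify the conditions of Lemma~\ref{adjoint}(2) for $\cc N=\cc N_R$ and $\cc M=\langle R/R_+\rangle$.

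First apply Lemma~\ref{key} to the quotient functor onto $D^\Sigma(R)$. If $M=\tr R(-n)$, then $M[n]=R$ and $e_{n,M}$ is the unit $F_n\to\tr R(-n)$. Hence $Z_n\in\cc N_R$. If $M=\tr((R/R_+)(-m))$, then $M[m+1]=0$, and so $M\in\cc N_R$. Hence $\tr(\cc M)\subset\cc N_R$.

It remains to show that the composite
\[
 G:D(\Gr^\Sigma R)\xrightarrow{\ \Lambda\ }D(\Gr R)\longrightarrow D(\Gr R)/\cc M
\]
inverts all $a_n$. By Lemma~\ref{key} it suffices to treat $a_1$. Put $X=R[1]$, so that $X=\tr(X^\chi)$. The underived map $a_1^\chi:X^\chi\otimes R(-1)\to R$ is an isomorphism onto $R_+$, and hence an isomorphism modulo $\cc M$. In particular, $G(L)=R(-1)$ is invertible.

We first show that $G(a_1)$ has a section. Since $U\circ\tr=\id$, passing to left adjoints gives $(VP)^\chi\cong P$ naturally in $P\in\Gr R$. Take a free resolution $P_\bullet\to X^\chi=UX$ in $\Gr R$. Its adjoint is a chain map $VP_\bullet\to X$, whose source is a complex of projectives in nonnegative homological degrees. Applying $\Lambda$, we get a morphism
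\[
 s:X^\chi\cong P_\bullet\cong\Lambda(VP_\bullet)\longrightarrow\Lambda(X)
\]
which induces the identity of $X^\chi$ on $H_0$. The composite
\[
 X^\chi\otimes R(-1)\xrightarrow{s\otimes1}\Lambda(X)\otimes\Lambda(L)\xrightarrow{\Lambda(a_1)}R
\]
is a morphism between modules. It is thus determined by its effect on $H_0$, and equals $a_1^\chi$. Therefore $G(a_1)$ is a split epimorphism. So is its adjoint $b:G(X)\to G(L)^{-1}$. Let $\iota:K\to G(X)$ be the inclusion of a complementary summand, with $b\iota=0$.

Identity~\eqref{second} holds in $D(\Gr^\Sigma R)$, independently of the hypothesis on $G$ in Lemma~\ref{key}. For $M=R$ it reads $X\otimes a_1=\pm(X\otimes a_1)\circ(\tau\otimes L)$, where $\tau$ is the symmetry. Hence $1\otimes b=\pm(1\otimes b)\circ\tau$ on $G(X)\otimes G(X)$, and
\[
 \iota\otimes b=(1\otimes b)\circ(\iota\otimes1)=\pm(1\otimes b\iota)\circ\tau=0.
\]
As $b$ is a split epimorphism onto an invertible object, $\iota=0$. So $K=0$ and $G(a_1)$ is an isomorphism.

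The last assertion of the theorem follows from Lemma~\ref{cech} with $\ff b=R_+$.
\end{proof}

Serre's equivalence $\QGr R\simeq\Qcoh\Proj R$ holds whenever $R$ is commutative and generated over $R_0$ by finitely many elements of degree one~\cite[\S2.7]{EGA}. We deduce the following.

\begin{corollary}
For such a ring $R$, with $R_0$ arbitrary, there is a tensor triangulated equivalence $D^\Sigma(R)\simeq D(\Qcoh\Proj R)$ taking $F_n$ to $\cc O(-n)$.
\end{corollary}

\begin{remark}
For $R=\bb F_p[x_0,\ldots,x_d]$ we obtain $D^\Sigma(R)\simeq D(\Qcoh\bb P^d_{\bb F_p})$, whereas $\QGr^\Sigma R=0$. Thus one has to pass to the derived category before localizing.
\end{remark}

\section{Algebras generated in degree one}\label{sectionone}

In this section $k$ is Noetherian and $E$ is generated by $x_1,\ldots,x_r\in E_1$. Put $R=E^+$ and $J=\kr(E\to R)$. The $\Sigma$-ideal $J$ is generated by the commutators $x_i(1)x_j(2)-x_i(2)x_j(1)$. Let $I=\Ann J$, let $\ff a$ be the image of $I$ in $R$, and set
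\[
 W=\{\ff p\in\Proj R\mid\ff a\not\subset\ff p\}.
\]
This is a quasi-projective $k$-scheme.

We use a theorem of Sam and Snowden~\cite[Section~7]{SS}: over a Noetherian ring $k$, finitely generated symmetric modules over the tensor algebra $T(k^r)$, that is, finitely generated $\mathbf{FI}_r$-modules, are Noetherian. Since $E$ is a quotient of $T(k^r)$, its $\Sigma$-ideals satisfy the ascending chain condition.

\begin{proposition}\label{vanish}
The module $E/I$ lies in $\cc N_E$.
\end{proposition}

\begin{proof}
Suppose not. Choose a $\Sigma$-ideal $P\supset I$ maximal such that $B=E/P\notin\cc N_E$. By maximality and~\eqref{retract}, every $B$-module annihilated by a homogeneous element of $E\setminus P$ lies in $\cc N_E$.

It follows that $P$ is prime: if $b,c\notin P$ are homogeneous, then $bc\notin P$. Otherwise $b$ would annihilate the submodule of $B$ generated by $c$, while $c$ annihilates the quotient, and we would have $B\in\cc N_E$.

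The module $X=E[1]$ is generated by the elements $x_i=x_i(*)$ of degree zero, and so is its quotient $N=X\wedge B$. Renumber them so that $x_1,\ldots,x_\rho$ is a maximal subfamily for which the map $B^\rho\to N$ is injective. For each $j>\rho$ there is a homogeneous $b_j\notin P$ such that $x_jb_j$ lies in the image of $B^\rho$. The cokernel of $B^\rho\to N$ is annihilated by $\prod_jb_j\notin P$. So $B^\rho\to N$ is an isomorphism in $D^\Sigma(E)$.

We claim that $\rho\leq1$. Suppose $\rho\geq2$, and work in $D^\Sigma(E)$. We have maps $x_i:E\to X$ and $p_i:X\to N\cong B^\rho\to B$ for $i=1,2$. They satisfy $p_ix_j=\delta_{ij}\eta$, where $\eta:E\to B$ is the unit. The object $X$ is invertible, so Lemma~\ref{parity} gives $x_2\otimes x_1=\varepsilon\,(x_1\otimes x_2)$ for an invertible scalar $\varepsilon$. Compose with $p_1\otimes p_2$ and the multiplication $B\otimes B\to B$. We obtain $0=\varepsilon\eta$. So the ring object $B$ has zero unit, contrary to $B\notin\cc N_E$. This proves the claim.

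The kernel of $X\to N$ is $\sum_ix_iP$. So the relations for the $x_jb_j$ lift to relations in $X$ of the form
\[
 \sum_{i=1}^rx_i\,c_{ji}=0,\qquad c_{ji}\in E(S_j),\quad\rho<j\leq r,
\]
where $c_{jj}\notin P$, and $c_{ji}\in P$ for $i>\rho$, $i\neq j$. Choose the sets $S_j$ pairwise disjoint, and let $S$ be their union. Entries in different rows then commute. Hence $g=\det(c_{ji})_{i,j>\rho}\in E(S)$ is defined and obeys the cofactor identities; it is $1$ if $\rho=r$. Modulo $P$ it equals $\prod_jc_{jj}$, so $g\notin P$.

For $l>\rho$, multiply the $j$th relation by the $(j,l)$ cofactor and sum over $j$. This gives $x_lg\in\sum_{i\leq\rho}x_iE$. As $\rho\leq1$, there are elements $h_l\in E(S)$, zero if $\rho=0$, with
\[
 x_l(*)g(S)=x_1(*)h_l(S),\qquad1\leq l\leq r.
\]
For a disjoint copy $S'$ of $S$, the element
\[
 x_i(1)x_j(2)g(S)g(S')=x_1(1)x_1(2)h_i(S)h_j(S')
\]
is therefore symmetric in the letters $1$ and $2$. So $g^2\in\Ann J=I\subset P$, which contradicts the primality of $P$.
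\end{proof}

\begin{theorem}\label{degreeone}
There are tensor equivalences $D^\Sigma(E)\simeq D(\Qcoh W)$ and $\QGr^\Sigma E\simeq\Qcoh(W_{\bb Q})$, where $W_{\bb Q}=W\times\Spec\bb Q$. Both take $F_n$ to $\cc O(-n)$.
\end{theorem}

\begin{proof}
Put $\ff b=\ff a\cap R_+$. By Serre's theorem and restriction to $W$, the category $\Qcoh W$ is the quotient of $\Gr R$ by the $\ff b$-power torsion modules. Note that $\langle R/\ff b\rangle=\langle R/R_+,R/\ff a\rangle$. Let $G:D(\Gr^\Sigma R)\to D(\Qcoh W)$ be derived coinvariants followed by sheafification, and let $\cc M$ be its kernel. By Theorem~\ref{reconstr} and Lemma~\ref{cech},
\[
 D(\Gr^\Sigma R)/\cc M\simeq D(\Qcoh W),
\]
and $\cc M$ is the localizing subcategory generated by $\cc N_R$ and the modules $\tr((R/\ff a)(-m))$.

We apply Lemma~\ref{adjoint} to derived extension of scalars $\Lambda:D(\Gr^\Sigma E)\to D(\Gr^\Sigma R)$ and restriction $\Psi$. By Proposition~\ref{vanish}, $\langle E/I\rangle\subset\cc N_E$. By~\eqref{retract}, the ideal $\langle E/I\rangle$ contains all $J[n]\wedge F_m$ and all $\Psi\tr((R/\ff a)(-m))$. In particular it contains $Z_n$, which is the suspension of $J\wedge F_n$. Moreover, writing $a_n^R$ for the evaluation maps of $R$, the projection $E\to R$ gives
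\begin{equation}\label{cones}
 \cone(a_n\wedge F_m)\cong\Psi\cone(a_n^R\wedge_RF_mR)\quad\text{modulo }\langle E/I\rangle.
\end{equation}
Therefore $\Psi(\cc M)\subset\cc N_E$.

Let $g\in I_d$, viewed as a map $F_d\to E$. Then $g\otimes E/I=0$. The tensor functor $G\Lambda$ sends $g$ to the map $\cc O_W(-d)\to\cc O_W$ defined by its image in $\ff a$. Hence $G\Lambda(E/I)$ is acyclic on the open set where this map is invertible. These open sets cover $W$, so $\Lambda\langle E/I\rangle\subset\cc M$. By~\eqref{cones} and Lemma~\ref{adjoint}(1) we now have, modulo $\cc M$,
\[
 \Lambda\cone(a_n)\cong\Lambda\Psi\cone(a_n^R)\cong\cone(a_n^R)\cong0.
\]
Thus $\Lambda(\cc N_E)\subset\cc M$, and Lemma~\ref{adjoint}(2) gives the first equivalence.

For the second, $A^-$ is a quotient of an exterior algebra on $r$ generators. So $A^-_{\geq r+1}=0$ and $\cc T^-=\Gr A^-$. Further, $A^+=R\otimes\bb Q$ and $J^+=J\otimes\bb Q$. As $J$ is finitely generated, $\ff b^+=\ff b\otimes\bb Q$. It remains to apply Theorem~\ref{structure} and Corollary~\ref{fingen}.
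\end{proof}

\begin{remark}
For $E=T(k^r)$ with $r\geq2$ the element $x_1x_2-x_2x_1$ has zero annihilator. So $W$ is empty, and both categories vanish.
\end{remark}

\section{An algebra generated in degree two}\label{sectiontwo}

We conclude by showing that, for a general finitely $\Sigma$-generated algebra, the $F_n$ need not behave like sheaves in $D^\Sigma(E)$.

Let $k=\bb Z_{(3)}$, let $v_1,v_2$ be the standard basis of $k^2$, and put
\[
 w(i,j)=v_1(i)v_2(j)-v_2(i)v_1(j).
\]
Let $E\subset T(k^2)$ be the subalgebra $\Sigma$-generated by $w$. Thus $E(S)$ is a free $k$-module, spanned by the products of the $w(i,j)$ over the perfect matchings of $S$. Let $\partial_{a,i}$ be the contraction of the tensor factors $a$ and $i$ by the determinant. For any tensor $z$, a check on basis vectors gives
\begin{gather}
 z(a,S)\,w(i,j)=w(a,j)\,z(i,S)-w(a,i)\,z(j,S),\label{plucker}\\
 \partial_{a,i}\bigl(w(a,i)z(S)\bigr)=2z(S),\qquad\partial_{a,i}\bigl(w(a,j)z(i,S)\bigr)=z(j,S).\label{contract}
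\end{gather}
In particular, the contractions preserve $E$.

For a complex $M$ of $E$-modules, let $h_m(M)=H_*(\Sigma_m;M_m\otimes\sgn)$ be its group hyperhomology in level $m$. Multiplication by $w(m+1,m+2)$ gives transition maps $h_m(M)\to h_{m+2}(M)$. Set
\[
 h(M)=\varinjlim_{m\text{ even}}h_m(M)\ \oplus\varinjlim_{m\text{ odd}}h_m(M).
\]
This is a coproduct preserving homological functor on $D(\Gr^\Sigma E)$. By~\eqref{free}, $(M\wedge L)_m$ is induced from the summand labelled by the letter $1$. Shapiro's lemma gives isomorphisms $h_m(M\wedge L)\cong h_{m-1}(M)$ compatible with the transition maps. Hence $\kr h$ is a localizing tensor ideal. We call a map an \emph{$h$-equivalence} if its cone lies in $\kr h$.

\begin{lemma}\label{nonzero}
The map $w:F_2\to E$ is an $h$-equivalence, and $h(E)\neq0$.
\end{lemma}

\begin{proof}
Under $h_m(F_2)\cong h_{m-2}(E)$, the map $h_m(w)$ is multiplication by $w$ on the first two letters. An even permutation conjugates this to multiplication on the last two. Conjugation acts trivially on group homology, so $h_m(w)$ is the transition map. It thus induces an isomorphism of colimits.

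Define $\lambda_N:E_{2N}\to\bb F_3$ as the reduction of $2^{-N}\partial_{1,2}\partial_{3,4}\cdots\partial_{2N-1,2N}$. We claim that it sends $w(i_1,i_2)\cdots w(i_{2N-1},i_{2N})$ to the sign of the permutation $(i_1,\ldots,i_{2N})$. Both quantities are unchanged on reordering the factors, and change sign on reversing a factor. So we may assume that the product begins with $w(1,2)$ or with $w(1,j)w(2,l)$. In the first case $\frac12\partial_{1,2}$ deletes the first factor. In the second it replaces the first two factors by $\frac12w(j,l)\equiv-w(j,l)\pmod3$, while $(1,j,2,l,\ldots)$ and $(1,2,j,l,\ldots)$ have opposite signs. The claim follows by induction.

The $\lambda_N$ therefore define compatible homomorphisms $H_0(\Sigma_{2N};E_{2N}\otimes\sgn)\to\bb F_3$ sending $w^N$ to $1$. So $h(E)\neq0$.
\end{proof}

\begin{lemma}\label{local}
Every $a_n$ is an $h$-equivalence. Hence $h$ factors through $D^\Sigma(E)$.
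\end{lemma}

\begin{proof}
Write $a=*_{n+1}$, and define $c_n:E[n]\wedge L\to E[n+1]$ by $y\otimes i\mapsto w(a,i)y$. We first show that $c_n$ is an $h$-equivalence.

By~\eqref{plucker}, multiplication by $w(m+1,m+2)$ from $E[n+1]_m$ to $E[n+1]_{m+2}$ factors $\Sigma_m$-equivariantly through $c_n$. So $h(c_n)$ is surjective.

For injectivity, consider the $\Sigma_m$-equivariant map
\[
 \gamma:E[n+1]_m\longrightarrow(E[n]\wedge L)_m,\qquad\gamma(z)=\sum_{i=1}^m\partial_{a,i}(z)\otimes i.
\]
By~\eqref{contract},
\[
 \gamma c_n(y\otimes j)=2\,y\otimes j+\sum_{i\neq j}(i\,j)(y\otimes j).
\]
The last sum is a Jucys--Murphy operator. Namely, if $t_m\in k\Sigma_m$ is the sum of all transpositions, then $\gamma c_n=2+t_m-\operatorname{Ind}(t_{m-1})$ on $\operatorname{Ind}_{\Sigma_{m-1}}^{\Sigma_m}E[n]_{m-1}$. A central element of a group ring acts on group homology through the augmentation. Because of the sign twist, $t_m$ thus acts on $h_m$ by $-\binom m2$. By Shapiro's lemma, $\gamma c_n$ acts on $h_m(E[n]\wedge L)$ by
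\[
 2-\binom m2+\binom{m-1}2=3-m.
\]
This is a unit of $k$ when $3\nmid m$. Such $m$ are cofinal in each parity, so $h(c_n)$ is injective.

Composing twists of $c_0,\ldots,c_{n-1}$, we get an $h$-equivalence $F_n\to E[n]$. The composite $F_n\wedge F_n\to E[n]\wedge F_n\xrightarrow{a_n}E$ is $w^{\wedge n}$ up to a permutation of the factors $L$. It is an $h$-equivalence by Lemma~\ref{nonzero}, and hence so is $a_n$.
\end{proof}

\begin{theorem}\label{example}
The $\bb F_3$-algebra $\bar E=E/3E$ is $\Sigma$-generated by one element of degree two, and
\[
 \Ext^{-1}_{D^\Sigma(\bar E)}(F_4\bar E,\bar E)\neq0.
\]
Consequently no $t$-structure on $D^\Sigma(\bar E)$ has all the $F_n\bar E$ in its heart. In particular, there is no equivalence $D^\Sigma(\bar E)\simeq D(\Qcoh W)$, for a scheme or stack $W$, which takes the $F_n\bar E$ to sheaves.
\end{theorem}

\begin{proof}
By Lemmas~\ref{nonzero} and~\ref{local}, the map $w^2:F_4\to E$ is nonzero in $D^\Sigma(E)$. A special case of~\eqref{plucker} is the Pl\"ucker relation
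\[
 w(1,2)w(3,4)+w(2,3)w(1,4)+w(3,1)w(2,4)=0.
\]
It says that $w^2\circ(1+\sigma+\sigma^2)=0$ for a $3$-cycle $\sigma$ acting on $F_4=L^{\wedge4}$. As $L$ is invertible in $D^\Sigma(E)$, Lemma~\ref{parity} gives $3w^2=0$ there. The sequence $0\to E\xrightarrow{3}E\to\bar E\to0$ yields an exact sequence
\[
 \Ext^{-1}_{D^\Sigma(E)}(F_4,\bar E)\to\Hom_{D^\Sigma(E)}(F_4,E)\xrightarrow{\ 3\ }\Hom_{D^\Sigma(E)}(F_4,E).
\]
So its first term is nonzero.

Finally, derived extension of scalars along $E\to\bar E$ is derived reduction modulo $3$. It sends $a_n$ to the evaluation map $\bar a_n$ of $\bar E$, since the source and target of $a_n$ are $k$-free. Restriction sends $\cone(\bar a_n\wedge_{\bar E}F_m\bar E)$ to a cone of multiplication by $3$ on $\cone(a_n\wedge F_m)$. The two functors therefore descend to an adjunction between $D^\Sigma(E)$ and $D^\Sigma(\bar E)$. It identifies $\Ext^{-1}_{D^\Sigma(\bar E)}(F_4\bar E,\bar E)$ with the nonzero group above. The remaining assertions follow because negative Ext groups between objects of a heart vanish.
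\end{proof}

\end{document}
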